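# A one-page proof of the Dreyfus–Rivoal theorem on G-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dreyfus and Rivoal proved that, for every $N$, some $G$-function is not a rational expression in algebraic functions and solutions of linear differential equations with at most $N$ singularities. We give a short proof by analytic continuation. For $N\ge2$, it shows that $\int_0^x(1-t^N)^{-1/N}\,dt$ is even transcendental over the field of all such expressions. This function satisfies an equation of order $2$ with $N+1$ singularities, and both numbers are the smallest possible.

## 1. Introduction

A power series $\sum u_nx^n\in\mathbb Q[[x]]$ is a *$G$-function* if it satisfies a nonzero linear differential equation over $\overline{\mathbb Q}(x)$, and both $|u_n|$ and the least common denominator of $u_0,\dots,u_n$ grow at most exponentially. Siegel's definition also allows algebraic coefficients, which we will not need.

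Let $\mathcal K_N$ be the field generated over $\overline{\mathbb C(x)}$ by the solutions of all linear differential equations over $\mathbb C(x)$ with at most $N$ singularities in $\mathbb P^1(\mathbb C)$. The equations may have any order. Their singularities may be irregular, and may vary from one equation to another. As in [DR], the finitely many functions in any given relation are regarded as analytic functions on a common domain. Any choice of branches is allowed.

**Theorem A** (Dreyfus–Rivoal [DR, Theorem 1]). *For every $N\ge0$ there is a $G$-function that does not belong to $\mathcal K_N$.*

### Previous work

The only proof of Theorem A that I know of is the original one. It has three parts.

1. A Goursat-type proposition for Picard–Vessiot extensions, adapted from Fresán and Jossen [FJ], reduces from several equations to one.
2. A function built from the Apéry numbers is shown to have differential Galois group $\mathrm{PSL}_2(\mathbb C)$, using Schwarz's list and Kovacic's algorithm.
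3. A rational pullback creates many singularities and is shown to preserve this group.

The theorem was motivated by a question of Fischler and Rivoal [FR]: is every $G$-function a polynomial in algebraic functions and algebraic pullbacks of hypergeometric series? Fresán, Lam and Qin [FLQ] have since answered that question negatively, using a Goursat lemma, the Beukers–Heckman classification and trace fields. Their theorem does not contain Theorem A, because the equations defining $\mathcal K_N$ need not be hypergeometric.

### What is new

**Theorem B.** *Let $N\ge 2$. Then*
$$
f_N(x)=\int_0^x\frac{dt}{(1-t^N)^{1/N}}
$$
*is a $G$-function, and it is transcendental over $\mathcal K_N$.*

Since $\mathcal K_0\subset\mathcal K_1\subset\mathcal K_2$, this implies Theorem A for every $N$.

The proof needs none of the three parts above, and no differential Galois theory or algebraic groups. It uses analytic continuation and Chebyshev's bound $\operatorname{lcm}(1,\dots,n)\le C^n$. We exhibit one loop that fixes all the solutions in a supposed relation and adds a nonzero constant to $f_N$.

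The loop is a nested commutator. It is the standard way to hang a picture on several nails so that it falls when any one nail is removed; see [D+, §3], where the construction is credited to N. Fitzgerald and related to Brunnian links. Using commutators of loops to rule out formulas is familiar from Arnold's proof of the Abel–Ruffini theorem [A] and from topological Galois theory [K]. A commutator also drives the Goursat argument in [DR]. The observation here is that no simple group is needed to keep the commutators nontrivial. It is enough that the commutator of a nonzero translation with a nontrivial rotation is again a nonzero translation.

## 2. Proof of Theorem B

Write $f=f_N$.

### 2.1. $f$ is a $G$-function

The function $f$ satisfies
$$
(1-x^N)\,y''=x^{N-1}y', \tag{1}
$$
and its expansion is
$$
f=\sum_{m\ge0}\frac{b_m}{Nm+1}\,x^{Nm+1},\qquad
b_m=(-1)^m\binom{-1/N}{m}=\prod_{l=1}^{m}\frac{1+(l-1)N}{lN}\in(0,1].
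$$
The number $N^{2m}b_m$ is integral at every prime $p$. For $p\nmid N$, this holds because binomial coefficients of the $p$-adic integer $-1/N$ are $p$-adic integers. For $p\mid N$, it follows from the product formula and $v_p(m!)\le m$. Hence $N^{2n}\operatorname{lcm}(1,\dots,n)$ is a common denominator for the coefficients of $f$ up to degree $n$. By Chebyshev's bound, it grows at most exponentially.

### 2.2. $f$ is transcendental over $\mathcal K_N$

Suppose not. Then $f$ is algebraic over $\overline{\mathbb C(x)}(y_1,\dots,y_r)$, where each $y_k$ solves an equation $L_k$ with at most $N$ singularities. This field is algebraic over $\mathbb C(x,y_1,\dots,y_r)$. So $P(f)=0$ for some nonzero polynomial $P$ with coefficients in the ring of functions $\mathbb C[x,y_1,\dots,y_r]$.

**Loops.** Let $a_0=\infty$, and let $a_1,\dots,a_N$ be the $N$-th roots of unity. Let $S$ be the finite set consisting of these points and the singularities of all the $L_k$. Fix a base point $x_0\notin S$ in the common domain of our functions.

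Let $\mathcal O$ be the ring of holomorphic germs at $x_0$ that can be continued along every path in $\mathbb P^1\setminus S$. It is an integral domain. It contains $f$ and the full solution space $V_k$ of each $L_k$.

For each $j$, choose a circle that separates $a_j$ from the rest of $S$: a small circle if $j\ge1$, and a large one if $j=0$. Form a loop in $\mathbb P^1\setminus S$ that runs from $x_0$ to this circle, goes once around it counterclockwise, and returns the same way. Continuation along the loop is a $\mathbb C[x]$-algebra automorphism $\sigma_j$ of $\mathcal O$. It commutes with $d/dx$, so it maps each $V_k$ onto itself. Define
$$
\tau_0=\sigma_0,\qquad \tau_j=\tau_{j-1}^{-1}\,\sigma_j^{-1}\,\tau_{j-1}\,\sigma_j\quad(1\le j\le N).
$$

**Step 1: $\tau_N$ fixes every $y_k$.** One of the $N+1$ points $a_0,\dots,a_N$, say $a_j$, is not a singularity of $L_k$. All solutions of $L_k$ are single-valued near $a_j$, so $\sigma_j$ is the identity on $V_k$. A commutator is trivial whenever one of its two entries is trivial. Hence $\tau_j,\tau_{j+1},\dots,\tau_N$ are all the identity on $V_k$.

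**Step 2: $\tau_N$ adds a nonzero constant to $f$.** On $|x|>1$, each branch of $f'$ is a single-valued function
$$
\varepsilon x^{-1}(1-x^{-N})^{-1/N}=\varepsilon/x+O(x^{-2}),\qquad \varepsilon^N=-1.
$$
Integrating around the large circle gives
$$
\sigma_0f=f+c,\qquad c=2\pi i\varepsilon\neq0. \tag{2}
$$
For $j\ge1$, each branch of $f'$ near $a_j$ is $(x-a_j)^{-1/N}$ times a holomorphic function. Thus $\sigma_jf'=\zeta f'$ with $\zeta=e^{-2\pi i/N}\ne1$, and so
$$
\sigma_jf=\zeta f+c_j\qquad\text{for some }c_j\in\mathbb C. \tag{3}
$$
If $\tau_{j-1}f=f+d$ with $d\in\mathbb C$, then
$$
\tau_{j-1}\sigma_jf=\zeta f+\zeta d+c_j=\sigma_j\tau_{j-1}f+(\zeta-1)d .
$$
Applying $(\sigma_j\tau_{j-1})^{-1}$ gives $\tau_jf=f+(\zeta-1)d$. By induction from (2),
$$
\tau_Nf=f+\omega,\qquad \omega=(\zeta-1)^Nc\ne0 .
$$

**Conclusion.** By Step 1, $\tau_N$ fixes the coefficients of $P$. Applying it repeatedly to $P(f)=0$ gives $P(f+n\omega)=0$ for all $n\ge0$. So the nonzero polynomial $P$ has infinitely many roots in the integral domain $\mathcal O$, a contradiction. ∎

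## 3. Complements

Nothing in this section is needed for Theorems A and B.

**The example is optimal.** Equation (1) has order $2$, and its singularities are the $N+1$ points $a_0,\dots,a_N$. Thus $f_N\in\mathcal K_{N+1}$, and each extension in the chain
$$
\mathcal K_2\subset\mathcal K_3\subset\mathcal K_4\subset\cdots
$$
is transcendental, with a $G$-function as witness.

By the definition of $\mathcal K_N$, no example can satisfy an equation with fewer singularities. Nor can an example have order $1$. Indeed, partial fractions show that a solution of $y'=Ry$ with $R\in\mathbb C(x)$ is a product of solutions of first-order equations with at most two singularities each. It therefore lies in $\mathcal K_2$.

**Only branch points count.** Call $a$ a *branch point* of an equation if its local monodromy around $a$ is nontrivial. Step 1 uses only that, for each $k$, some $a_j$ is not a branch point of $L_k$. So Theorem B remains true for equations with at most $N$ branch points and any number of other singularities.

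**Hypergeometric functions.** The preceding remark gives the following statement, which contains Corollaries 1 and 2 of [DR].

**Corollary.** *Let $M\ge1$. The $G$-function $f_{3M}$ is transcendental over the field generated over $\overline{\mathbb C(x)}$ by all functions $y(\lambda(x))$, where $y$ solves a ${}_pF_{p-1}$ hypergeometric equation with complex parameters and $\lambda\in\mathbb C(x)$ is nonconstant of degree at most $M$.*

*Proof.* The branch points of the pulled-back equation lie in $\lambda^{-1}(\{0,1,\infty\})$, which has at most $3M$ elements. ∎

The bound on the degree cannot be dropped for these functions, since $f_N=x\,{}_2F_1(\tfrac1N,\tfrac1N;1+\tfrac1N;x^N)$. The examples of [DR] are likewise built from hypergeometric pullbacks.

**Abstract solutions.** One may prefer to define $\mathcal K_N$ inside abstract Picard–Vessiot extensions. This changes nothing. Such an extension of $\mathbb C(x)$ is isomorphic, as a differential field over $\mathbb C(x)$, to a field of meromorphic germs at an ordinary point. The only property of $f$ used in §2.2 is the identity $(1-x^N)(f')^N=1$, which any such isomorphism preserves.
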